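\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
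\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
\large\bf A Short Proof of the CLT for Spectral Statistics of\\ Sample Block Correlation Matrices
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
\begin{minipage}{0.85\textwidth}\footnotesize
Abstract: Sample block correlation matrices are used to test whether $k$ sub-vectors of a high-dimensional random vector are independent. Under the null hypothesis, their non-zero eigenvalues are those of a sum of $k$ independent random projections. Bao, Hu, Xu and Zhang proved a CLT for the linear spectral statistics of this sum. It allows any number of blocks and unequal block sizes, and its mean and variance do not involve the fourth cumulants of the data. We give a short proof of their theorem. Replacing one row of the data at a time reduces the problem to Gaussian data and explains why the fourth cumulants disappear. For Gaussian data, one integration by parts formula gives the moments far from the real axis, and analytic continuation gives the rest. The argument works directly with $4+\delta$ moments, needs no continuity of the entry distributions, and also covers an unknown population mean.
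\end{minipage}
\end{center}

\section{Introduction and main results}

\subsection{Main problem and matrix model}
Suppose that a $p$-dimensional random vector is split into $k$ sub-vectors of dimensions $p_1,\dots,p_k\ge1$, and that we wish to test their independence from $N$ observations. Assume first that the population mean is $0$. In the usual model, the observations of the $t$-th sub-vector form a $p_t\times N$ matrix $Y_t=\Gamma_tX_t$. Here $\Gamma_t$ is an unknown invertible matrix, and $X_t$ has independent standardized entries. The {\it sample block correlation matrix} is
\[
\mathcal B=\big((Y_sY_s')^{-1/2}\,Y_sY_t'\,(Y_tY_t')^{-1/2}\big)_{s,t=1}^k .
\]
Its non-zero eigenvalues are those of the $N\times N$ matrix
\begin{equation}\label{defH}
H=\sum_{t=1}^kP_t,\qquad P_t=X_t'(X_tX_t')^{-1}X_t .
\end{equation}
We regard $P_t$ as the orthogonal projection onto the row space of $X_t$, so that it is always defined. We shall see that all $X_tX_t'$ are invertible with probability tending to one. The objects of interest are the linear spectral statistics $\Tr f(H)$.

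The choice $f=\log$ gives the statistic of Wilks \cite{Wilks}, and $f(x)=x^2$ gives a statistic of Schott type. For Gaussian data and fixed $k$, their high-dimensional CLTs were found in \cite{JY} and \cite{BHPZ}, respectively. For general data, the case $p_t\equiv1$ was studied in \cite{GHPY}, and Wilks' statistic with a growing number of blocks in \cite{Dor}. Bao, Hu, Xu and Zhang \cite{BHXZ} then proved a CLT for analytic $f$, general data, and general $k$ and $p_t$. Their proof, the only one we know in this generality, rests on a long series of entrywise cumulant expansions. The purpose of this paper is to give a simpler one.

\subsection{Free additive convolution}
Put $y_t=p_t/N$, $y=p/N$ and $\mu_t=y_t\delta_1+(1-y_t)\delta_0$. For a probability measure $\mu$ on $\R$, let $m_\mu(z)=\int(x-z)^{-1}\mu(\mathrm dx)$. We write $m$ for the Stieltjes transform of $\mu_\boxplus=\mu_1\boxplus\dots\boxplus\mu_k$, and $F=-1/m$. By the analytic definition of free convolution \cite{BB,CG}, there are unique analytic functions $\omega_t:\C^+\to\C^+$ with $\Im\omega_t(z)\ge\Im z$ and $\omega_t(\ii\eta)/\ii\eta\to1$ as $\eta\to\infty$, such that
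\begin{equation}\label{sub}
m(z)=m_{\mu_t}(\omega_t(z))\quad(1\le t\le k),\qquad \sum_{t=1}^k\omega_t(z)-z=(k-1)F(z).
\end{equation}
Near infinity $\omega_t=m_{\mu_t}^{-1}\circ m$. Hence $\omega_t$, like $m$, continues by reflection to the complement of a compact interval. On that domain we define the meromorphic functions
\begin{align*}
E(z)&=\frac12\bigg[\sum_{t=1}^k\frac{\omega_t''(z)}{\omega_t'(z)}+(k-1)\Big(\frac{2m'(z)}{m(z)}-\frac{m''(z)}{m'(z)}\Big)\bigg],\\
\cK(z,w)&=\sum_{t=1}^k\frac{\omega_t'(z)\omega_t'(w)}{(\omega_t(z)-\omega_t(w))^2}-\frac1{(z-w)^2}-\frac{(k-1)m'(z)m'(w)}{(m(z)-m(w))^2}.
\end{align*}

\subsection{Main results}
Let $X$ be the $p\times N$ matrix obtained by stacking $X_1,\dots,X_k$. The number $k$, the sizes $p_t$ and the laws of the entries may all depend on $N$.

\begin{assumption}[Matrix entries]\label{A1}
The entries of $X$ are real and independent, with mean $0$ and variance $1$. Entries in the same row have the same law. There are constants $\delta\in(0,2]$ and $C_0$ such that $\E|X_{ji}|^{4+\delta}\le C_0$ for all $j,i,N$.
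\end{assumption}

\begin{assumption}[Dimensions]\label{A2}
We have $y\to\hat y\in(0,\infty)$, and $\max_ty_t\le1-c_0$ for a constant $c_0>0$.
\end{assumption}

Lemma \ref{lem.gauss} below provides constants $0\le a<b$ that depend only on $c_0$ and $\hat y$, with $a>0$ if $\hat y<1$. Set
\[
\cS=\{0\}\cup[a,b],\qquad \Omega=\C\setminus\cS .
\]
A {\it test function} is a fixed Borel function $f:\R\to\R$ which agrees near $\cS$ with a function analytic in a complex neighbourhood of $\cS$. We denote by $\gamma$ the positively oriented boundary of a smaller neighbourhood of $\cS$. It may consist of two curves.

\begin{thm}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. For large $N$, we have $\supp\mu_\boxplus\subset\cS$, and $E$ and $\cK$ extend analytically to $\Omega$ and $\Omega^2$. For a test function $f$, put
\[
a_f=-\frac1{2\pi\ii}\oint_\gamma f(z)E(z)\dd z,\qquad
\sigma_f^2=-\frac1{2\pi^2}\oint_\gamma\oint_\gamma f(z)f(w)\cK(z,w)\dd w\dd z .
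\]
If $\sigma_f^2$ is bounded away from zero, then
\[
\frac{\Tr f(H)-N\int f\dd\mu_\boxplus-a_f}{\sigma_f}\Rightarrow\mathcal N(0,1).
\]
\end{thm}

\begin{remark}
Theorem \ref{main} contains the main result of \cite{BHXZ}, which is Theorem 1.11 there. That theorem uses two kinds of contours. The first kind are large rectangles, which surround $\cS$. The second kind are used when $\hat y<1$ and admit $f=\log$. They surround $[a,b]$ but not $0$, and they correspond to taking $f=0$ near the origin. The value assigned to $f(0)$ is immaterial in that case. Indeed, we show that $N\mu_\boxplus(\{0\})=N-p$, and that $H$ has exactly $N-p$ zero eigenvalues with probability tending to one. Since $\cK$ is analytic on $\Omega^2$, the two contours in $\sigma_f^2$ can be deformed independently.

The requirement in \cite{BHXZ} that the $y_t$ have limits below $1$ is used there uniformly in $t$ (see its Appendix B.1), and Assumption \ref{A2} states it in that form. We do not need the further condition $y-\max_ty_t\ge c$. In \cite{BHXZ} the theorem is first proved when all moments are bounded, and then extended to continuous laws with $4+\delta$ moments. Assumption \ref{A1} includes both cases.
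\end{remark}

When the population mean is unknown, one subtracts the sample mean. This replaces $X$ in \eqref{defH} by $X(I-N^{-1}\mathbf 1\mathbf 1')$, where $\mathbf 1$ is the all-one vector. We call the resulting matrix $\widehat H$.

\begin{thm}\label{centered}
Theorem \ref{main} remains true if $\Tr f(H)$ is replaced by $\Tr f(\widehat H)-f(0)$, and $N$ is replaced by $N-1$ in the centering and in the definition of the $y_t$.
\end{thm}

This is \cite[Theorem 1.18]{BHXZ}. For contours enclosing $0$, the term $-1/z$ in the mean stated there should read $-2/z$, as the choice $f=1$ shows.

\subsection{Proof strategy}
The proof in \cite{BHXZ} handles three difficulties at once: the entries are not Gaussian, $k$ may grow, and the contours cross the real axis. We handle them separately.

First, we remove the dependence on the entry distributions. Inserting a row $\bx'$ into $X$ changes $H$ by a rank-one projection, which does not depend on the length of $\bx$. To leading order, the random part of the change in $\Tr f(H)$ is therefore a {\it traceless} quadratic form in $\bx$. The samples are exchangeable, so the diagonal entries of this form are nearly equal, and hence nearly zero. The fourth cumulant enters only through these diagonal entries. Thus each row can be replaced by a Gaussian one, although only two moments match. The comparison holds for smooth $f$, so it also transfers the bounds on the extreme eigenvalues from the Gaussian case.

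Second, for Gaussian data the $P_t$ are uniformly distributed projections, and rotation invariance gives an exact identity for each block. The errors in the resulting equations are proportional to $y_t$, so they can be summed over any number of blocks. Stability of the equations, uniformly in $k$, follows from the Cauchy--Schwarz inequality.

Third, we compute the fluctuations only for $\Im z>2$, where all denominators are plainly non-zero. Montel's theorem carries the result to the contours. In this way we avoid the cumulant expansions, fluctuation averaging, Newton--Kantorovich and continuity arguments, contour analysis and eigenvalue rigidity used in \cite{BHXZ}.

The individual tools are known. The replacement scheme is Lindeberg's; see \cite{Cha} for its use with random matrices. The closest precedent for our first step is \cite{Dor}, where a row-by-row expansion in quadratic forms gives a limit free of the fourth moment for $f=\log$. See also \cite{HP}, which uses the exchangeability of diagonal entries. Invariance identities for a sum of two rotated matrices were developed in \cite{PV} and \cite[Chapter 10]{PS}. For $k=2$, the logarithmic form \eqref{EK} of $E$ and $\cK$ appears in \cite{BSX}. Our stability estimate is a version of the contraction argument for quadratic vector equations \cite{HRS,AEK}. Smooth test functions were used to exclude outliers in \cite{HT}. Moment recursions for resolvent traces appear, for instance, in \cite{HK}, and analytic continuation of their covariance in \cite{DM}. Finally, we borrow from \cite[Appendix B.1]{BHXZ} the device of studying $\mu_\boxplus$ by multiplying all dimensions by a large integer.

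\subsection{Notations and conventions}
We write $G(z)=(H-z)^{-1}$, $\eta=\Im z$ and $\tr=N^{-1}\Tr$. The eigenvalues of $H$ are $\lambda_1\ge\dots\ge\lambda_N$. A prime on a vector or matrix means transposition without conjugation. The operator, Hilbert--Schmidt and $L^r(\rP)$ norms are $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_r$. For analytic $\phi$ we put
\[
\phi[z,w]=\frac{\phi(z)-\phi(w)}{z-w},\qquad\phi[z,z]=\phi'(z).
\]
Constants $C,c>0$ may depend on $\delta,C_0,c_0,\hat y$, on $f$ and on the order of a moment. They never depend on $N$, $k$ or the block sizes. The notations $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, with an extra factor $(|z|+1/\Im z)^C$ allowed for each spectral parameter $z\in\C^+$ involved.

\subsection{Organization}
Section \ref{s.prel} lists the standard facts that we use. Sections \ref{s.first} and \ref{s.second} treat Gaussian data. Section \ref{s.comp} contains the comparison and completes the proofs of both theorems.

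\section{Preliminaries}\label{s.prel}

Put $q=2+\delta/2\in(2,3]$. We use the following textbook results.

\smallskip\noindent{\it Quadratic forms} \cite[Lemma B.26]{BS}. Let $\bx'$ be a row of $X$, and let $A,B$ be deterministic complex symmetric matrices. Then
\begin{equation}\label{quad}
\E|\bx'A\bx-\Tr A|^q\le C\|A\|_\HS^q .
\end{equation}
Direct expansion also gives $\E|\bv'\bx|^4\le C|\bv|^4$ for $\bv\in\C^N$, and
\begin{equation}\label{cov}
\E(\bx'A\bx-\Tr A)(\bx'B\bx-\Tr B)=2\Tr AB+\kappa\sum_iA_{ii}B_{ii},
\end{equation}
where $\kappa$ is the fourth cumulant of the entries of $\bx$.

\smallskip\noindent{\it The Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. Let $Z$ be a function of independent variables, and let $Z_l$ be any function of all but the $l$-th. Then $\E|Z-\E Z|^2\le\sum_l\E|Z-Z_l|^2$.

\smallskip\noindent{\it Concentration of Haar measure} \cite[Theorem 5.17]{Mec}. Let $\Psi$ be a function on $SO(N)^k$ which is $L$-Lipschitz for the metric $(\sum_t\|O_t-\tilde O_t\|_\HS^2)^{1/2}$. Under Haar measure,
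\begin{equation}\label{haar}
\|\Psi-\E\Psi\|_r\le C_rL/\sqrt N,
\end{equation}
where $C_r$ depends only on $r$.

\smallskip\noindent{\it The Helffer--Sj\"ostrand formula} \cite[Chapter 8]{DiS}. Let $f$ be real with $f'\in C_c^\infty(\R)$. There is a complex measure $\nu$ on $\C^+$, with bounded support, such that
\begin{equation}\label{HSf}
f'(x)=\Re\int\frac{\nu(\mathrm dz)}{x-z}\quad(x\in\R),\qquad\int\eta^{-K}|\nu|(\mathrm dz)<\infty\quad\text{for every }K.
\end{equation}
Its density is $\frac2\pi\bar\partial$ applied to an almost analytic extension of $f'$.

\smallskip\noindent{\it Gaussian singular values} \cite[Theorem II.13]{DaS}. Let an $n\times N$ matrix have i.i.d.\ standard Gaussian entries. With probability at least $1-2e^{-s^2/2}$, its singular values lie between $\sqrt N-\sqrt n-s$ and $\sqrt N+\sqrt n+s$.

\begin{lemma}\label{lem.gauss}
There are constants $0\le a<b$ and $c>0$, depending only on $c_0$ and $\hat y$, with $a>0$ exactly when $\hat y<1$, for which the following holds. If $X$ is Gaussian, $\max_ty_t\le1-c_0/2$ and $|y-\hat y|\le c$, then the event
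\[
\cE=\{\lambda_1\le b/2,\ \text{and }\lambda_p\ge2a\text{ in case }\hat y<1\}
\]
has probability at least $1-2(k+1)e^{-cN}$. On $\cE$, the spectrum of $H$ lies in $\cS$.
\end{lemma}

\begin{proof}
Apply the last fact to $X,X_1,\dots,X_k$, with $s$ a small multiple of $\sqrt N$. The eigenvalues of all $X_tX_t'/N$ then lie in $[C^{-1},C]$, so that $C^{-1}X'X/N\le H\le CX'X/N$. The singular value bounds for $X$ now give $\cE$. The last assertion holds because $H\ge0$ has rank at most $p$.
\end{proof}

We also record some elementary bounds for a probability measure $\mu$ on $\R$ and $z\in\C^+$. Both $|m_\mu|^2$ and $|m_\mu'|$ are at most $\int|x-z|^{-2}\mu(\mathrm dx)=\Im m_\mu/\eta$. Hence
\begin{equation}\label{st1}
\Im(-1/m_\mu)\ge\eta,\qquad|m_\mu'/m_\mu|\le1/\eta,\qquad|1+m_\mu|^{-1}\le1+1/\eta .
\end{equation}
The third bound follows from the first, since $(1+m_\mu)^{-1}=1-(1+1/m_\mu)^{-1}$. If $\mu$ lives on $[0,\infty)$ and has mean at most $M$, then $\mu([0,2M])\ge1/2$, and so
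\begin{equation}\label{st2}
|m_\mu|\ge\Im m_\mu\ge\tfrac12\eta(|z|+2M)^{-2}.
\end{equation}

\section{First order estimate for Gaussian data}\label{s.first}

In this section and the next, $X$ is Gaussian. Thus $P_t=O_t(I_{p_t}\oplus0)O_t'$ in law, with independent Haar matrices $O_t\in SO(N)$. Define the random functions
\[
\sm(z)=\tr G(z),\qquad\sg_t(z)=\tr P_tG(z),\qquad\sT_t(z,w)=\tr P_tG(z)P_t^\perp G(w),
\]
where $P_t^\perp=I-P_t$. Since $P_t$ has rank $p_t$, we always have $\sg_t,\sT_t=O(y_t)$. The deterministic counterpart of $\sg_t$ is
\begin{equation}\label{defg}
g_t=1+\omega_tm=\frac{y_t}{1-\omega_t}.
\end{equation}
Put $\xi=N(\sm-m)$ and $\xi_t=N(\sg_t-g_t)$. From $HG=I+zG$ and \eqref{sub}, we get
\begin{equation}\label{sumrule}
\sum_t\sg_t=1+z\sm,\qquad\sum_tg_t=1+zm,\qquad\sum_t\xi_t=z\xi .
\end{equation}

\begin{prop}\label{p.first}
For $z\in\C^+$ and fixed $r\ge1$, we have $\|\xi(z)\|_r\lesssim1$ and $\|\xi_t(z)\|_r\lesssim\sqrt{y_t}$.
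\end{prop}

We prepare the proof with two lemmas.

\begin{lemma}[Concentration]\label{lem.conc}
Fix $t$, and let $A$ be a product of a fixed number of factors, each equal to $P_t$, $P_t^\perp$ or a resolvent of $H$. Then $\|\Tr A-\E\Tr A\|_r\lesssim1$. If $P_t$ is one of the factors, the bound improves to $\sqrt{y_t}$.
\end{lemma}

\begin{proof}
Take two points of $SO(N)^k$ at distance $d$, and let $\Delta_s=P_s-\tilde P_s$ be the differences of the corresponding projections. Then $\sum_s\|\Delta_s\|_\HS^2\le4d^2$ and $\Delta_s=P_s\Delta_s+\Delta_s\tilde P_s$. Therefore
\[
\tilde G-G=\Big(\sum_sGP_s\Delta_s\Big)\tilde G+G\Big(\sum_s\Delta_s\tilde P_s\tilde G\Big).
\]
The block row $(GP_1,\dots,GP_k)$ has operator norm $\|GHG^*\|^{1/2}\lesssim1$, because $GH=I+zG$. So the first sum has Hilbert--Schmidt norm $O(d)$, and the same is true of the second. It follows that $\|A-\tilde A\|_\HS\lesssim d$. The rank of $A-\tilde A$ is at most $N$, and at most $2p_t$ if $P_t$ is a factor. Thus $\Tr A$ has Lipschitz constant $O(\sqrt N)$ or $O(\sqrt{p_t})$, respectively, and \eqref{haar} applies.
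\end{proof}

Fix $t$ and write $P=P_t$. Let $V$ run over the matrices $\bv\bw'+\bw\bv'$, where $\bv$ and $\bw$ run over orthonormal bases of the range and the kernel of $P$. Let $\partial_V$ be the derivative with respect to $P$ in the direction $V$. In particular, $\partial_VG=-GVG$. Expanding $V$ gives
\begin{equation}\label{contr}
\sum_V\Tr VAVB=\Tr PA\,\Tr P^\perp B+\Tr P^\perp A\,\Tr PB+\Tr PAP^\perp B'+\Tr P^\perp APB' .
\end{equation}
For symmetric $A$ and $B$, it also gives
\begin{equation}\label{contr2}
\sum_V\Tr VA\,\Tr VB=4\Tr PAP^\perp B .
\end{equation}

\begin{lemma}[Integration by parts]\label{lem.ibp}
For every smooth matrix-valued function $M$ of $P_1,\dots,P_k$,
\[
2N\,\E\Tr(P-y_t)M=\E\sum_V\Tr(V\partial_VM).
\]
\end{lemma}

\begin{proof}
For a fixed antisymmetric $Z$, the map $P\mapsto e^{sZ}Pe^{-sZ}$ preserves the joint law of the projections. Differentiating the expectation of $\Tr([Z,P]M)$ at $s=0$ gives
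\[
\E\Big[\Tr\big([Z,[Z,P]]M\big)+\Tr\big([Z,P]\,\partial_{[Z,P]}M\big)\Big]=0.
\]
Sum this over $Z=\be_i\be_j'-\be_j\be_i'$ with $i<j$. The expression under $\E$ is a quadratic form in $Z$, so the sum does not depend on the orthonormal basis $(\be_i)$. We may therefore evaluate it in an eigenbasis of $P$. Only the matrices $Z=\bv\bw'-\bw\bv'$ contribute. For them, $[Z,P]=-V$ and $[Z,[Z,P]]=-2(\bv\bv'-\bw\bw')$. The latter matrices add up to $-2\big((N-p_t)P-p_tP^\perp\big)=-2N(P-y_t)$.
\end{proof}

For $r\ge0$ and $z_1,\dots,z_r\in\C^+$, let $\Phi=\prod_j\xi(z_j)$, and let $\Phi_j$ be the same product without its $j$-th factor. Put
\[
\psi_t(g,m)=g(1+m-g)-y_tm .
\]
Apply Lemma \ref{lem.ibp} to $M=G(z)\Phi$, and note that $\partial_V\xi(w)=-\partial_w\Tr VG(w)$. By \eqref{contr} and \eqref{contr2}, we obtain the exact identity
\begin{equation}\label{loop}
N\,\E\big[\psi_t(\sg_t(z),\sm(z))\Phi\big]=-\E\big[\sT_t(z,z)\Phi\big]-2\sum_{j=1}^r\E\big[\partial_{z_j}\sT_t(z,z_j)\,\Phi_j\big].
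\end{equation}

\begin{proof}[Proof of Proposition \ref{p.first}]
Write $\bar g_t=\E\sg_t$ and $\bar m=\E\sm$. By Lemma \ref{lem.conc} and \eqref{sumrule}, it suffices to show that $\bar g_t-g_t=O(y_t/N)$. Set
\[
v_t=y_t(1-y_t),\qquad R_t(\omega)=\omega+\frac1{m_{\mu_t}(\omega)}=y_t-\frac{v_t}{1-y_t-\omega}.
\]
Then \eqref{sub} gives
\begin{equation}\label{fix}
\omega_t=z-\sum_{s\ne t}R_s(\omega_s).
\end{equation}
Since $R_s(\omega)=O(y_s)$ whenever $\Im\omega\ge\eta$, this shows that $\omega_t=O(1)$.

\smallskip\noindent$\bullet$ {\it An approximate solution.} Define $\hat\omega_t$ by $\bar g_t=y_t/(1-\hat\omega_t)$. The functions $\bar g_t/y_t$ and $\bar m$ are Stieltjes transforms of probability measures on $[0,\infty)$, with means $\E\Tr P_tH/p_t=1+y-y_t$ and $y$. Hence \eqref{st1} and \eqref{st2} give
\[
\Im\hat\omega_t\ge\eta,\qquad\hat\omega_t=O(1),\qquad1/\bar m=O(1).
\]
By \eqref{loop} with $\Phi=1$ and Lemma \ref{lem.conc},
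\[
\psi_t(\bar g_t,\bar m)=O\big(y_t/N+\sqrt{y_t}/N^2\big)=O(y_t/N).
\]
Dividing by $\bar g_t$, we find
\begin{equation}\label{approx}
1+\hat\omega_t\bar m=\bar g_t+O(1/N).
\end{equation}
On the other hand, $1+\hat\omega_tm_{\mu_t}(\hat\omega_t)=\bar g_t$ holds exactly. Thus $m_{\mu_t}(\hat\omega_t)=\bar m+O(1/N)$, and
\[
\frac{\bar g_t}{\bar m}=R_t(\hat\omega_t)\frac{m_{\mu_t}(\hat\omega_t)}{\bar m}=R_t(\hat\omega_t)+O(y_t/N).
\]
By \eqref{approx} and \eqref{sumrule}, we have $\hat\omega_t=z-\sum_{s\ne t}\bar g_s/\bar m+O(1/N)$. Therefore
\begin{equation}\label{fix2}
\hat\omega_t=z+\varepsilon_t-\sum_{s\ne t}R_s(\hat\omega_s),\qquad\varepsilon:=\max_t|\varepsilon_t|\lesssim1/N .
\end{equation}

\smallskip\noindent$\bullet$ {\it Stability.} We claim that $\omega_t-\hat\omega_t=O(\varepsilon)$ for all $t$. If $\varepsilon>\eta$, this follows from $\omega_t,\hat\omega_t=O(1)$. Suppose that $\varepsilon\le\eta$, and put
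\[
u_s=\frac1{1-y_s-\omega_s},\qquad\hat u_s=\frac1{1-y_s-\hat\omega_s},\qquad d=\max_s\frac{|\omega_s-\hat\omega_s|}{\sqrt{\Im\omega_s\,\Im\hat\omega_s}}.
\]
The imaginary parts of \eqref{fix} and \eqref{fix2} give
\[
\sum_{s\ne t}v_s|u_s|^2\Im\omega_s=\Im\omega_t-\eta,\qquad\sum_{s\ne t}v_s|\hat u_s|^2\Im\hat\omega_s\le\Im\hat\omega_t .
\]
Subtracting \eqref{fix2} from \eqref{fix} and using the Cauchy--Schwarz inequality, we get
\[
|\omega_t-\hat\omega_t|\le\varepsilon+\sum_{s\ne t}v_s|u_s\hat u_s||\omega_s-\hat\omega_s|\le\varepsilon+d\sqrt{(\Im\omega_t-\eta)\,\Im\hat\omega_t}.
\]
For an index $t$ attaining $d$, this yields $d\le\varepsilon/\eta+d\sqrt{1-\eta/\Im\omega_t}$. Hence $d\le2\varepsilon\,\Im\omega_t/\eta^2\lesssim\varepsilon$, which proves the claim. Finally, $|\bar g_t-g_t|\le y_t|\hat\omega_t-\omega_t|/\eta^2\lesssim y_t/N$.
\end{proof}

\section{CLT for Gaussian data}\label{s.second}

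\subsection{Moments far from the real axis}
Let $\U=\{z:\Im z>2\}$. All estimates in this subsection are uniform for spectral parameters in compact subsets of $\U$. By Cauchy's formula, $L^r$ bounds then pass to derivatives and divided differences.

\begin{prop}\label{p.wick}
For fixed $r\ge0$ and $z,z_1,\dots,z_r\in\U$,
\[
\E[\xi(z)\Phi]=E(z)\,\E\Phi+2\sum_{j=1}^r\cK(z,z_j)\,\E\Phi_j+O(N^{-1/2}).
\]
\end{prop}

We keep the notations $u_t$ and $v_t$, and set
\[
h_t=m-g_t=-\frac{1-y_t}{\omega_t},\qquad D_t=1+h_t-g_t,\qquad\rho_t(z,w)=v_tu_t(z)u_t(w).
\]
Since $\Im\omega_t>2$ on $\U$, we have $|D_t-1|\le1/2$ and $|\rho_t|\le1/16$ there. Note also that $\sqrt{y_t}/N\le y_t/\sqrt N$, because $p_t\ge1$. We first evaluate the right side of \eqref{loop}.

\begin{lemma}\label{lem.two}
For $z,w\in\U$, we have $\|\sT_t(z,w)-T_t(z,w)\|_r\lesssim y_t/\sqrt N$, where
\[
T_t(z,w)=\frac{\rho_t}{1+\rho_t}\big(\omega_t[z,w]-1\big).
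\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem.conc}, it suffices to compute $\E\sT_t$. We drop the index $t$, except from $y_t$ and $v_t$. A tilde marks evaluation at $w$ instead of $z$. Let $\sh=\sm-\sg$ and $M=GP\tilde G$. Then
\[
\tr P^\perp M=\sT,\qquad\tr PM=\sg[z,w]-\sT,\qquad\partial_VM=-GVM+GV\tilde G-MV\tilde G .
\]
Apply Lemma \ref{lem.ibp} and \eqref{contr}, and divide by $N^2$. The last two terms of \eqref{contr} contribute $O(y_t/N)$, so
\[
2\,\E\big[(1-y_t)\tr PM-y_t\sT\big]=\E\big[\sg\tilde\sh+\tilde\sg\sh-(\sg+\tilde\sg)\sT-(\sh+\tilde\sh)\tr PM\big]+O(y_t/N).
\]
Each product on the right has a factor of size $O(y_t)$. By Proposition \ref{p.first}, we may replace $\sg$ and $\sh$ by $g$ and $h$ at a cost $O(y_t/\sqrt N)$. With $W=g\tilde h+\tilde gh$, the result is
\begin{equation}\label{eqT}
(D+\tilde D)\,\E\sT=(2-2y_t+h+\tilde h)\,g[z,w]-W+O(y_t/\sqrt N).
\end{equation}
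To simplify this, put $\theta=\omega/(\omega-1)$. Then
\[
1-y_t+h=\frac{1-y_t}\theta,\qquad D=y_t\theta+\frac{1-y_t}\theta,\qquad W=v_t\frac{\theta+\tilde\theta}{\omega\tilde\omega},\qquad g[z,w]=y_t\frac{\theta\tilde\theta}{\omega\tilde\omega}\,\omega[z,w].
\]
So the main term on the right of \eqref{eqT} equals $W(\omega[z,w]-1)$. Moreover,
\[
D+\tilde D=\frac W{v_t}\big(y_t\omega\tilde\omega+(1-y_t)(\omega-1)(\tilde\omega-1)\big)=\frac W{v_t}\Big(v_t+\frac1{u\tilde u}\Big)=W\,\frac{1+\rho}\rho .
\]
As $|D+\tilde D|\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.wick}]
By \eqref{defg}, we have $\psi_t(g_t,m)=0$. Differentiating this identity, and expanding the quadratic polynomial $\psi_t$ around $(g_t,m)$, we obtain
\[
D_tg_t'=(y_t-g_t)m',\qquad N\psi_t(\sg_t,\sm)=D_t\xi_t-(y_t-g_t)\xi+\frac{\xi_t(\xi-\xi_t)}N .
\]
Take the weights $c_t=m'/(mD_t)$, which satisfy $|c_t|\le1$ by \eqref{st1}. By \eqref{sumrule},
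\[
\sum_tc_t\big(D_t\xi_t-(y_t-g_t)\xi\big)=\frac1m\Big(zm'-\sum_tg_t'\Big)\xi=-\xi .
\]
Now multiply \eqref{loop} by $c_t(z)$ and sum over $t$. Use Proposition \ref{p.first} for the quadratic term, and Lemma \ref{lem.two} for $\sT_t$. By H\"older's inequality, block $t$ produces an error $O(y_t/\sqrt N)$. With $\Lambda(z,w)=\sum_tc_t(z)T_t(z,w)$, we get
\begin{equation}\label{wick0}
\E[\xi(z)\Phi]=\Lambda(z,z)\,\E\Phi+2\sum_j\partial_{z_j}\Lambda(z,z_j)\,\E\Phi_j+O(N^{-1/2}).
\end{equation}

It remains to identify $\Lambda$. From $m=y_t/(1-\omega_t)-(1-y_t)/\omega_t$ we find
\[
m=\frac1{u_t\omega_t(\omega_t-1)},\qquad m'=\frac{\omega_t'D_t}{\omega_t(\omega_t-1)},\qquad\text{so that}\quad c_t=u_t\omega_t'=\frac{\partial_z\rho_t}{\rho_t}.
\]
Taking divided differences in $F=\omega_t-y_t+v_tu_t$, and then in \eqref{sub}, gives
\[
F[z,w]=(1+\rho_t)\,\omega_t[z,w],\qquad F[z,w]\Big(1-k+\sum_t\frac1{1+\rho_t}\Big)=1 .
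\]
Hence the symmetric function
\[
J(z,w)=\frac{\prod_t\omega_t[z,w]}{F[z,w]^{k-1}}=\frac{F[z,w]}{\prod_t(1+\rho_t)}
\]
is analytic and non-zero on $\U^2$, and
\[
\partial_z\log J=\sum_t\frac{\partial_z\rho_t}{1+\rho_t}\Big(\frac{F[z,w]}{1+\rho_t}-1\Big)=\sum_tc_tT_t=\Lambda .
\]
It follows that
\begin{equation}\label{EK}
\Lambda(z,z)=\frac12\frac{\mathrm d}{\mathrm dz}\log J(z,z)=E(z),\qquad\partial_w\Lambda=\partial_z\partial_w\log J=\cK .
\end{equation}
For $E$, we used $F'=m'/m^2$. For $\cK$, we used
\[
\partial_z\partial_w\log\phi[z,w]=\frac{\phi'(z)\phi'(w)}{(\phi(z)-\phi(w))^2}-\frac1{(z-w)^2},
\]
whose right side is the same for $\phi=F$ and $\phi=m$. Inserting \eqref{EK} into \eqref{wick0} finishes the proof.
\end{proof}

\subsection{Continuation to the contours}
We shall use the following consequence of Montel's theorem. Suppose that a sequence of analytic functions on the connected set $\Omega^n$ is locally bounded and converges on $\U^n$. Then it converges locally uniformly on $\Omega^n$, and its limit is analytic.

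\begin{prop}\label{p.gauss}
For large $N$, we have $\supp\mu_\boxplus\subset\cS$, with $\mu_\boxplus(\{0\})=1-y$ if $\hat y<1$, and $E$ and $\cK$ extend analytically to $\Omega$ and $\Omega^2$. For a test function $f$, the numbers $a_f\in\R$ and $\sigma_f^2\ge0$ are bounded in $N$. If $X$ is Gaussian, then for every $s\in\R$,
\begin{equation}\label{char}
\E\exp\Big(\ii s\Big(\Tr f(H)-N\int f\dd\mu_\boxplus\Big)\Big)-\exp\Big(\ii sa_f-\frac{s^2\sigma_f^2}2\Big)\to0 .
\end{equation}
\end{prop}

\begin{proof}
Fix a large $N$, and consider also the Gaussian model with dimensions $\ell N,\ell p_1,\dots,\ell p_k$ for $\ell\in\mathbb N$. We call it the dilated model. It has the same $\mu_\boxplus$, $E$ and $\cK$, and all previous estimates apply to it with the same constants. By Proposition \ref{p.first}, its empirical spectral distribution tends to $\mu_\boxplus$ in probability as $\ell\to\infty$. Lemma \ref{lem.gauss} then gives the assertions about $\mu_\boxplus$.

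Consequently, $\zeta=\mathbf 1_\cE\,\xi$ is a random analytic function on $\Omega$. We claim that for compact $\mathcal C\subset\Omega$,
\begin{equation}\label{locbd}
\sup_{z\in\mathcal C}\|\zeta(z)\|_r\le C(\mathcal C,r).
\end{equation}
By Proposition \ref{p.first} and conjugation, $\|\zeta(z)\|_r\le C|\Im z|^{-K}$ on bounded sets, for some integer $K$. So only real points $x\in\Omega$ need attention. Take a closed disc in $\Omega$ with centre $x$ and radius $\epsilon$. On its boundary, $|(z-x)^2-\epsilon^2|=2\epsilon|\Im z|$. Thus $((z-x)^2-\epsilon^2)^K\zeta(z)$ is bounded in $L^r$ on that circle. By Cauchy's formula, it is also bounded in $L^r$ for $|z-x|\le\epsilon/2$, where the prefactor is bounded below. This proves \eqref{locbd}.

Since $\rP(\cE)\to1$ and $\xi$ has bounded moments on $\U$, Proposition \ref{p.wick} holds for $\zeta$ with an error $o(1)$. Apply it with $r=0,1$ to the dilated model. As $\ell\to\infty$, we get for $z,w\in\U$
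\[
\E\zeta(z)\to E(z),\qquad\E\zeta(z)\zeta(w)-\E\zeta(z)\,\E\zeta(w)\to2\cK(z,w).
\]
By \eqref{locbd} and Montel's theorem, $E$ and $\cK$ extend to $\Omega$ and $\Omega^2$, with local bounds independent of $N$, and these limits are locally uniform there. Now put
\[
L=-\frac1{2\pi\ii}\oint_\gamma f(z)\zeta(z)\dd z=\mathbf 1_\cE\Big(\Tr f(H)-N\int f\dd\mu_\boxplus\Big).
\]
We see that $a_f$ and $\sigma_f^2$ are bounded, and that they are the limits of the mean and variance of $L$ under dilation. In particular, $a_f\in\R$ and $\sigma_f^2\ge0$.

Return to the original model, and let $N\to\infty$. The function
\[
\E\Big[\zeta(z)\prod_j\zeta(z_j)\Big]-E(z)\,\E\prod_j\zeta(z_j)-2\sum_j\cK(z,z_j)\,\E\prod_{i\ne j}\zeta(z_i)
\]
is analytic on $\Omega^{r+1}$, is locally bounded uniformly in $N$, and tends to zero on $\U^{r+1}$. It therefore tends to zero uniformly on $\gamma^{r+1}$. Integrating against $-f/(2\pi\ii)$ in each variable gives
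\[
\E L^{r+1}=a_f\,\E L^r+r\sigma_f^2\,\E L^{r-1}+o(1),
\]
where the second term is absent for $r=0$. This is the recursion for the moments of a normal law. Along any subsequence on which $(a_f,\sigma_f^2)$ converges, $L$ thus converges in distribution to the normal law with the limiting parameters. This proves \eqref{char}.
\end{proof}

\section{Comparison with Gaussian data: proofs of Theorems \ref{main} and \ref{centered}}\label{s.comp}

We treat both theorems together. Let $\Pi$ be either $I$ or $I-N^{-1}\mathbf 1\mathbf 1'$. In this section, $P_t$ is the projection onto the row space of $X_t\Pi$, and $H=\sum_tP_t$. Let $H^{\rm G}$ be the same matrix built from Gaussian data.

\begin{prop}\label{p.comp}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $f$ be real with $f'\in C_c^\infty(\R)$. Then
\[
\big|\E e^{\ii\Tr f(H)}-\E e^{\ii\Tr f(H^{\rm G})}\big|\le CN^{-\delta/8}.
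\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{centered}]
If $\Pi\ne I$, the rows of a Gaussian $X\Pi$ are standard Gaussian vectors in $\mathbf 1^\perp$. So $H^{\rm G}$ is the model of Sections \ref{s.first} and \ref{s.second} in dimension $N-1$, with one additional zero eigenvalue. Thus Lemma \ref{lem.gauss} and Proposition \ref{p.gauss} apply to $H^{\rm G}$ in both cases, with the changes listed in Theorem \ref{centered}.

We first locate the spectrum of $H$. If $\hat y<1$, choose a smooth $\chi\ge0$ that vanishes on $[2a,b/2]$ and equals $1$ outside $(a,b)$. Since $H$ has rank at most $p$,
\[
\Tr\chi(H)-(N-p)=\sum_{i\le p}\chi(\lambda_i).
\]
For $H^{\rm G}$, this quantity vanishes with probability tending to one. Apply Proposition \ref{p.comp} to $s\chi$ for each $s\in\R$. It follows that the same quantity for $H$ tends to zero in probability. Hence $\lambda_1,\dots,\lambda_p\in[a,b]$ with probability tending to one. If $\hat y\ge1$, we argue in the same way with $\Tr\chi(H)$, where now $\chi$ vanishes on $(-\infty,b/2]$ and equals $1$ on $[b,\infty)$.

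In both cases, the spectra of $H$ and $H^{\rm G}$ lie in $\cS$ with probability tending to one. We may therefore change a test function $f$ away from $\cS$, so that $f\in C_c^\infty(\R)$. Proposition \ref{p.comp}, applied to $sf$, then extends \eqref{char} from $H^{\rm G}$ to $H$. Both theorems follow by passing to subsequences on which $a_f$ and $\sigma_f$ converge.
\end{proof}

It remains to prove Proposition \ref{p.comp}. Fix a row $\bx'$ of $X$, say row $j$, belonging to block $t$. A superscript $(j)$ indicates that this row is deleted, and $\E_j$ is the expectation over this row alone. Put
\[
Q=\Pi-P_t^{(j)},\qquad n=\Tr Q\ge N-p_t\ge c_0N,\qquad\beta=\frac{\bx'Q\bx}n-1 .
\]
The projection $Q$ is independent of $\bx$. One step of the Gram--Schmidt procedure gives
\begin{equation}\label{rank1}
H=H^{(j)}+\bu\bu',\qquad\bu=Q\bx/|Q\bx|,
\end{equation}
where we set $\bu=0$ if $Q\bx=0$. By \eqref{quad}, $\E_j|\beta|^q\le CN^{-q/2}$. In particular, the probability that $Q\bx=0$ for some row is $O(N^{1-q/2})$. So all $X_t\Pi X_t'$ are invertible with probability tending to one. By splitting according to whether $|\beta|\le1/2$, we also get, for $\bv\in\C^N$ independent of $\bx$,
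\begin{equation}\label{u4}
\E_j|\bu'\bv|^4\le C|\bv|^4\big(n^{-2}+N^{-q/2}\big)\le C|\bv|^4N^{-q/2}.
\end{equation}
For $z\in\C^+$, define
\[
\tau=\frac1n\Tr QG^{(j)}(z),\qquad A=\frac{QG^{(j)}(z)Q-\tau Q}{n(1+\tau)}.
\]
The matrix $A$ is symmetric, traceless and independent of $\bx$. As $\tau$ is the Stieltjes transform of a probability measure, \eqref{st1} gives $\|A\|\lesssim1/N$. The diagonal of $A$ is smaller than this.

\begin{lemma}\label{lem.diag}
For every $i$, we have $\E|A_{ii}|\lesssim N^{-1-\delta/8}$.
\end{lemma}

\begin{proof}
Let $M$ be $Q$ or $QG^{(j)}Q$. Since $\tr QG^{(j)}Q=\tau\tr Q$, it suffices to show that $\|M_{ii}-\tr M\|_2\lesssim N^{-\delta/8}$. The columns of $X$ are exchangeable, and $\Pi$ commutes with permutations. Hence all $M_{ii}$ have the same mean, and it is enough to bound their variances by $O(N^{-\delta/4})$.

Delete a second row $l$. As in \eqref{rank1},
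\[
H^{(j)}=H^{(jl)}+\bu_l\bu_l',\qquad Q=Q^{(l)}-\iota\,\bu_l\bu_l',
\]
where $\iota=1$ if row $l$ belongs to block $t$, and $\iota=0$ otherwise. So $Q_{ii}$ changes by at most $|\bu_l'\be_i|^2$. Put $\bw=G^{(jl)}Q^{(l)}\be_i$. By the Sherman--Morrison formula, the change in $(QG^{(j)}Q)_{ii}$ is
\[
\iota\,(\bu_l'\be_i)^2\,\bu_l'G^{(j)}\bu_l-\frac{(\bu_l'\bw)^2+2\iota\,(\bu_l'\be_i)(\bu_l'\bw)}{1+\bu_l'G^{(jl)}\bu_l}=O\big(|\bu_l'\be_i|^2+|\bu_l'\bw|^2\big),
\]
where we used \eqref{st1}. The vector $\bw$ is independent of row $l$, and $|\bw|\le1/\eta$. By \eqref{u4} for $\bu_l$ and the Efron--Stein inequality, $M_{ii}$ has variance $O(pN^{-q/2})=O(N^{-\delta/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.comp}]
Replace the $p$ rows by Gaussian rows, one at a time. After enlarging $C_0$, every intermediate matrix satisfies Assumption \ref{A1}. It suffices to show that replacing row $j$ changes $\E e^{\ii\Tr f(H)}$ by $O(N^{-1-\delta/8})$.

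By \eqref{HSf} and the Sherman--Morrison formula,
\[
\frac{\mathrm d}{\mathrm ds}\Tr f(H^{(j)}+s\bu\bu')=\bu'f'(H^{(j)}+s\bu\bu')\bu=\Re\int\frac{\bu'G^{(j)}\bu}{1+s\bu'G^{(j)}\bu}\,\nu(\mathrm dz).
\]
Integrating over $s\in[0,1]$ gives, with the principal logarithm,
\begin{equation}\label{logf}
\Tr f(H)=\Tr f(H^{(j)})+\Re\int\log\big(1+\bu'G^{(j)}\bu\big)\,\nu(\mathrm dz).
\end{equation}
Let $\alpha=\bx'A\bx$. Since $\Tr A=0$, \eqref{quad} gives $\E_j|\alpha|^q\lesssim N^{-q/2}$. If $Q\bx\ne0$, then
\[
1+\bu'G^{(j)}\bu=(1+\tau)\Big(1+\frac\alpha{1+\beta}\Big).
\]
We deduce that, in all cases,
\begin{equation}\label{taylor}
\log\big(1+\bu'G^{(j)}\bu\big)=\log(1+\tau)+\alpha-\alpha\Big(\beta+\frac\alpha2\Big)+O\big(|\alpha|^q+|\beta|^q\big).
\end{equation}
For $|\alpha|+|\beta|\le1/4$, this is Taylor's formula, since $q\le3$. No multiple of $2\pi\ii$ arises, because $1+\bu'G^{(j)}\bu$ and $1+\tau$ both lie in $\C^+$. For $|\alpha|+|\beta|>1/4$, it holds because both logarithms are $O(1)$ by \eqref{st1}, and $q\ge2$.

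Insert \eqref{taylor} into \eqref{logf}. By \eqref{HSf}, all powers of $1/\eta$ are integrable against $|\nu|$. We obtain $\Tr f(H)=Z_0+Z_1+Z_2+Z_3$, where $Z_0$ does not depend on $\bx$, the term $Z_3$ comes from the remainder, and
\[
Z_1=\Re\int\alpha\dd\nu,\qquad Z_2=-\Re\int\alpha\Big(\beta+\frac\alpha2\Big)\dd\nu .
\]
By Minkowski's inequality, $\E_j\big(|Z_1|^q+|Z_2|^{q/2}+|Z_3|\big)\le CN^{-q/2}$. Since the $Z$'s are real and $2\le q\le3$,
\[
e^{\ii(Z_1+Z_2+Z_3)}=1+\ii Z_1+\ii Z_2-\tfrac12Z_1^2+O\big(|Z_1|^q+|Z_2|^{q/2}+|Z_3|\big).
\]
As $\E_jZ_1=0$, we conclude that
\[
\E_je^{\ii\Tr f(H)}=e^{\ii Z_0}\Big(1+\ii\,\E_jZ_2-\tfrac12\E_jZ_1^2\Big)+O(N^{-1-\delta/4}).
\]
Both $\E_jZ_2$ and $\E_jZ_1^2$ are computed by \eqref{cov}. The relevant pairs of matrices are $(A,\,Q/n+A/2)$ and $(B,B)$, where $B=\Re\int A\dd\nu$. Each of these matrices has norm $O(1/N)$. The law of $\bx$ enters only through the terms containing $\kappa$, and these are bounded by
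\[
\frac CN\sum_{i=1}^N\int|A_{ii}|\,\eta^{-C}\,|\nu|(\mathrm dz).
\]
By Lemma \ref{lem.diag}, this has expectation $O(N^{-1-\delta/8})$, as required.
\end{proof}

\end{document}
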